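\documentclass[12pt,reqno]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\numberwithin{equation}{section}
\newcommand{\lrf}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\pngu}{G^{-}_n(v)}
\newcommand{\cngu}{G^{\circ}_n(v)}

\title{On the factorization of independence polynomials of concatenated graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang and Zhu factorized the independence polynomial of the graph
formed by joining $n$ copies of a rooted graph along a path. We prove
their theorem without recurrence relations, by counting binary words
with no descent. There are just $n+2$ such words of length $n+1$, their
weights form a geometric progression, and the theorem is the
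factorization of its sum. As applications we recover their results on
vertebrated graphs, on concatenation in a circle and on a conjecture of
Levit and Mandrescu.
\end{abstract}

\section{Introduction}

Graphs in this note are finite and simple. We write $P_n$ and $C_n$ for
the path and the cycle on the vertices $1,2,\ldots,n$, and $N[v]$ for
the set consisting of a vertex $v$ and its neighbors.

A set of vertices of a graph $G$ is {\it independent} if it spans no
edge. Following Gutman and Harary~\cite{GH83}, the {\it independence
polynomial} of $G$ is
$$I(G;x)=\sum_{S}x^{|S|},$$
where $S$ runs over the independent sets of $G$, the empty set
included.

A polynomial $\sum_{k=0}^d a_kx^k$ with positive coefficients is called
{\it unimodal} if its coefficients first weakly rise and then weakly
fall, {\it log-concave} if $a_k^2\ge a_{k-1}a_{k+1}$ for $0<k<d$, and
{\it symmetric} if $a_k=a_{d-k}$ for all $k$. Log-concavity says that
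the ratios $a_k/a_{k-1}$ weakly decrease, so it implies unimodality.
Stanley~\cite{Sta89} surveys these notions.

Alavi, Malde, Schwenk and Erd\H{o}s~\cite{AMSE87} found that
independence polynomials can fail to be unimodal, and asked what happens
for trees. Their question led to the study of many special families.
Wang and Zhu~\cite{WZ11} treated several of these at once by means of a
product formula for graphs concatenated along a path
(Theorem~\ref{thm-main} below). They set up a second-order recurrence,
solve it, and then apply quoted factorizations of
$\lambda_1^n-\lambda_2^n$, one for each parity of $n$. Galvin and
Hilyard~\cite{GaH17} took the same route for a related family.

The shortest earlier route known to us has two parts. A substitution
formula of Gutman~\cite{Gut92} and Rosenfeld~\cite{Ros10}, later
extended by B.-X. Zhu~\cite{Zhu16}, reduces the problem to finding the
zeros of $I(P_n;x)$. These zeros are then obtained by solving the
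recurrence for paths in trigonometric form, as
in~\cite[Lemma~10]{GGS16}. So the recurrence is still present, though
only for paths.

The purpose of this note is to remove it. We keep the two-sentence
count that underlies the substitution formula, and replace the rest by
one inclusion--exclusion and the factorization of
$1+z+\cdots+z^{n+1}$. The proof consists of Lemma~\ref{lem-word} and
the short argument after Theorem~\ref{thm-main}, and it quotes no
result from the literature. Its ingredients are classical, and are
credited in Remarks~\ref{rem-word} and~\ref{rem-main}. What we offer is
their combination into a direct proof of the theorem, which we have not
seen elsewhere.

\section{Lemmas}

The first lemma is the only one needed for the main theorem.

\begin{lem}\label{lem-word}
If $p+q=1$ and $n\ge1$, then
$$I(P_n;-pq)=p^{n+1}+p^nq+\cdots+q^{n+1}.$$
\end{lem}

\begin{proof}
Give the letter $0$ weight $p$ and the letter $1$ weight $q$. For a
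binary word $w=w_0w_1\cdots w_n$, let $\wt(w)$ be the product of the
weights of its letters, and let $D(w)=\{j: w_{j-1}w_j=10\}$ be its set
of {\it descents}.

Let $S\subseteq\{1,\ldots,n\}$. If $S$ is not independent in $P_n$,
then no word has $S\subseteq D(w)$, since descents are never adjacent.
If $S$ is independent, this condition fixes $|S|$ disjoint pairs $10$
and leaves the other letters free. As $p+q=1$, the words satisfying it
have total weight $(pq)^{|S|}$. Hence
$$I(P_n;-pq)=\sum_w\wt(w)\sum_{S\subseteq D(w)}(-1)^{|S|}
=\sum_{w:\,D(w)=\emptyset}\wt(w).$$
The words without descents are $0^{n+1},0^n1,\ldots,1^{n+1}$.
\end{proof}

\begin{rem}\label{rem-word}
The identity in Lemma~\ref{lem-word} is a classical one for Fibonacci
and Chebyshev polynomials, and the cancellation is also known. Benjamin
and Reiland~\cite{BR} use it on colored tilings, in the manner explained
by Benjamin and Quinn~\cite{BQ08}. For $0\le p\le1$ the lemma computes
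the probability that $n+1$ coin tosses contain no descent. Reading an
independence polynomial at a negative argument as such a probability is
an idea of Shearer~\cite{She85}.
\end{rem}

The second lemma is standard and enters only in the applications. We
recall its usual proof.

\begin{lem}[\cite{Sta89}]\label{lem-product}
A product of log-concave polynomials with positive coefficients is
log-concave.
\end{lem}

\begin{proof}
Let $(a_k)$ and $(b_k)$ be the coefficients of two such polynomials and
$(c_k)$ those of their product, all extended by zeros. By the
Cauchy--Binet formula,
$$c_k^2-c_{k-1}c_{k+1}=\sum_{i<j}(a_ia_{j-1}-a_{i-1}a_j)
(b_{k-i}b_{k+1-j}-b_{k+1-i}b_{k-j}).$$
Each bracket is nonnegative, because the ratios of consecutive positive
coefficients weakly decrease.
\end{proof}

\section{Main Results and Applications}

All the statements in this section are due to Wang and
Zhu~\cite{WZ11}. Each factorization is an identity between polynomials
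in $x$, so it is enough to prove it for $x>0$.

\subsection{Concatenation along a Path}

Let $v$ be a vertex of a graph $G$. Take $n$ disjoint copies of $G$,
and identify the vertex $v$ of the $j$th copy with the vertex $j$ of
$P_n$. The resulting graph $\pngu$ is the {\it $n$-concatenation} of
$G$ on $v$.

\begin{thm}\label{thm-main}
For every graph $G$, every vertex $v$ of $G$ and every $n\ge1$,
$$I(\pngu;x)=I(G-v;x)^{\lrf{\frac n2}}
\prod_{s=1}^{\lrf{\frac{n+1}{2}}}
\left[I(G-v;x)+4xI(G-N[v];x)\cos^2\frac{s\pi}{n+2}\right].$$
\end{thm}

\begin{proof}
Fix $x>0$, and put $a=I(G-v;x)>0$ and $b=xI(G-N[v];x)$. Choose numbers
$p,q$ with $p+q=1$ and $pq=-b/a$.

An independent set of $\pngu$ meets the path in an independent set $S$.
Once $S$ is fixed the copies of $G$ are filled in separately, and a
copy contributes $b$ if its vertex $v$ lies in $S$ and $a$ otherwise.
Thus, by Lemma~\ref{lem-word},
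\begin{equation}\label{eq-chain}
I(\pngu;x)=\sum_S a^{n-|S|}b^{|S|}
=a^n\sum_{k=0}^{n+1}p^kq^{n+1-k}
=a^n\prod_{\substack{\zeta^{n+2}=1\\ \zeta\ne1}}(p-\zeta q).
\end{equation}
The root $\zeta=-1$, if present, gives the factor $p+q=1$. The other
roots form the conjugate pairs $e^{\pm2i\theta}$ with
$\theta=s\pi/(n+2)$ and $1\le s\le\lrf{(n+1)/2}$, and each pair gives
\begin{equation}\label{eq-pair}
(p-e^{2i\theta}q)(p-e^{-2i\theta}q)=(p+q)^2-4pq\cos^2\theta
=\frac{a+4b\cos^2\theta}{a}.
\end{equation}
The power of $a$ left over is $n-\lrf{(n+1)/2}=\lrf{n/2}$, as
required.
\end{proof}

\begin{rem}\label{rem-main}
The first equality in \eqref{eq-chain} is the substitution formula
of~\cite{Gut92,Ros10} for a path, and the count giving it is the one
in~\cite{Zhu16}. Pairing conjugate roots of unity is the textbook way
to obtain the factorizations quoted in~\cite{WZ11}.
\end{rem}

When $G$ is a single vertex, the theorem reads
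\begin{equation}\label{eq-path}
I(P_n;x)=\prod_{s=1}^{\lrf{(n+1)/2}}
\left(1+4x\cos^2\frac{s\pi}{n+2}\right).
\end{equation}

\subsubsection{Vertebrated Graphs}

The {\it vertebrated graph} $V_n^{(m)}$ is the $n$-concatenation of the
star $K_{1,m}$ on its center. Z.F. Zhu~\cite{Zhu07} conjectured that
its independence polynomial is unimodal. We repeat the deduction
from~\cite{WZ11} for completeness.

\begin{prop}\label{prop-vert}
For $n\ge1$ and $m\ge0$,
$$I(V_n^{(m)};x)=(1+x)^{m\lrf{\frac n2}}
\prod_{s=1}^{\lrf{\frac{n+1}{2}}}
\left[(1+x)^m+4x\cos^2\frac{s\pi}{n+2}\right].$$
This polynomial is log-concave, hence unimodal, and its zeros are all
real when $m\le2$.
\end{prop}

\begin{proof}
The formula is Theorem~\ref{thm-main} with $a=(1+x)^m$ and $b=x$. Each
bracket has the form $(1+x)^m+cx$ with $0<c<4$. For $m\le2$ it is
linear or equal to $1+(2+c)x+x^2$, so it is log-concave with real
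zeros. For $m\ge3$, adding $cx$ to the log-concave polynomial $(1+x)^m$
puts only one inequality in doubt, namely
$\binom m2^2\ge(m+c)\binom m3$. This is equivalent to
$3m(m-1)\ge2(m+c)(m-2)$, which holds because
$$3m(m-1)-2(m+4)(m-2)=m^2-7m+16>0.$$
Lemma~\ref{lem-product} finishes the proof.
\end{proof}

The applications in~\cite{WZ11} to firecracker graphs and claw-free
graphs also start from Theorem~\ref{thm-main}, and we have nothing to
add to them.

\subsubsection{Concatenation around a Cycle}

Define $\cngu$ in the same way as $\pngu$, with $C_n$ in place of
$P_n$. Here the count is even easier.

\begin{prop}\label{prop-cycle}
For $n\ge3$,
$$I(\cngu;x)=I(G-v;x)^{\lrf{\frac{n+1}{2}}}
\prod_{s=1}^{\lrf{\frac n2}}
\left[I(G-v;x)+4xI(G-N[v];x)\cos^2\frac{(2s-1)\pi}{2n}\right].$$
\end{prop}

\begin{proof}
Let $a,b,p,q$ be as in the proof of Theorem~\ref{thm-main}. Apply the
argument of Lemma~\ref{lem-word} to words $w_1\cdots w_n$ with indices
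read modulo $n$. Only the two constant words have no descent, so
$$I(\cngu;x)=a^nI(C_n;-pq)=a^n(p^n+q^n)
=a^n\prod_{\zeta^n=-1}(p-\zeta q).$$
Again $\zeta=-1$, if present, gives the factor $1$. The other roots are
$e^{\pm2i\theta}$ with $\theta=(2s-1)\pi/(2n)$ and
$1\le s\le\lrf{n/2}$, and \eqref{eq-pair} yields the formula.
\end{proof}

\subsection{The Graphs of Levit and Mandrescu}

Split the vertices of $P_n$ into the blocks $\{1,2\},\{3,4\},\ldots$,
the last block being $\{n\}$ when $n$ is odd. For each block add two
new nonadjacent vertices, and join both to every vertex of that block.
This defines the graph $H_n$. Levit and Mandrescu~\cite{LM07}
conjectured that $I(H_n;x)$ is log-concave and that its zeros are real
and lie in $(-6,0)$. Wang and Zhu proved this with a second recurrence.
The clique cover count of~\cite{Zhu16} reduces it to \eqref{eq-path}.

\begin{thm}\label{thm-H}
For $n\ge1$,
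$$I(H_n;x)=\prod_{s=1}^{\lrf{(n+1)/2}}
\left(1+4x+x^2+2x\cos\frac{2s\pi}{n+2}\right).$$
This polynomial is symmetric, log-concave and unimodal, and all its
zeros lie in the real interval $(-6,0)$.
\end{thm}

\begin{proof}
There are $r=\lrf{(n+1)/2}$ blocks, and an independent set $S$ of $P_n$
meets exactly $|S|$ of them. The new vertices that can be added to $S$
are those of the other $r-|S|$ blocks, and they can be chosen freely.
Hence, by \eqref{eq-path} at $x/(1+x)^2$,
$$I(H_n;x)=\sum_Sx^{|S|}(1+x)^{2(r-|S|)}
=\prod_{s=1}^{r}\left[(1+x)^2+4x\cos^2\frac{s\pi}{n+2}\right].$$
This is the stated product, since $4\cos^2\theta=2+2\cos2\theta$. Every
factor has the form $1+cx+x^2$ with $2<c<6$. It is therefore symmetric
and log-concave, and it has two negative zeros with sum $-c>-6$.
Symmetry passes to products, and so does log-concavity by
Lemma~\ref{lem-product}.
\end{proof}

\section{Concluding Remarks}

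We close by comparing the proof above with the route through the
substitution formula. The two share their first step. On that route one
must next derive the recurrence and the initial values for $I(P_n;x)$,
and either solve it or guess and verify by induction that
$$I\left(P_n;-\frac1{4\cos^2\theta}\right)
=\frac{\sin(n+2)\theta}{2^n\cos^n\theta\,\sin2\theta},
\qquad 0<\theta<\frac\pi2.$$
One must then check that the zeros so found are distinct and account
for the whole degree, and fix the constant factor. In the present proof
the recurrence and its solution are replaced by a single interchange of
sums. No zeros of a graph polynomial have to be located or counted,
since that sum is already geometric.

The count also explains the shape of the formulas. The denominator
$n+2$ in Theorem~\ref{thm-main} is the number of words of length $n+1$
without a descent. On a cycle only two words survive, which is why
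$p^n+q^n$ and the odd multiples of $\pi/(2n)$ appear in
Proposition~\ref{prop-cycle}.

\end{document}
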